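\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\sF}{\mathsf{F}}

\begin{document}
\title{Quantum Resonances of Interacting Rotors with Arbitrary Analytic Kicks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
At a quantum resonance the kicked rotor has a band spectrum, and Izrailev and Shepelyansky predicted that the bands carry ballistic motion. We prove this for any number of interacting rotors and any meromorphic kick, at every nonzero strength, provided that one Fourier harmonic of the kick has resonance order other than $1$ or $3$. The spectrum is then purely absolutely continuous. For a general real-analytic kick the same holds outside a finite set of strengths, and exceptional strengths do occur. The proof rests on a rigidity theorem: flat bands depend neither on the strength of the kick nor on the values of its nonzero Fourier coefficients. We also determine all flat bands for the standard model of coupled rotors on any graph, and for one rotor with an arbitrary meromorphic kick.
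\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

In 1980, Izrailev and Shepelyansky observed that the quantum kicked rotor of \cite{CCIF} has a band spectrum whenever its period is a rational multiple of $4\pi$ \cite{IS}. They argued that at these \emph{quantum resonances}, one anti-resonance aside, the spectrum is continuous and the energy grows quadratically with the number of kicks. This picture is now standard; see the survey \cite{BCGZ}. Continuity of the spectrum requires that no band be \emph{flat}, that is, reduced to a single eigenvalue. This is not automatic, since the closely related double kicked rotor has flat bands at resonances of arbitrarily high order \cite{WWGCG}.

The problem of deciding which kicks produce flat bands has had only partial answers. Casati and Guarneri excluded them for one rotor with a Baire-generic analytic kick \cite{CG}. Their theorem does not apply to a prescribed kick, and the transport results of De Bi\`evre and Forni accordingly carry a spectral hypothesis at the resonances \cite{DF}. Dana and Dorofeev described all resonances of one rotor and solved the lowest ones for general kicks \cite{DD}. The closest result to ours is due to Guarneri, who excluded flat bands for one rotor with the cosine kick at all \emph{primitive} resonances \cite{Gu}. Interacting rotors at resonance have recently been studied in \cite{ZW,MSP}, but we know of no published theorem on their spectral type at general resonances.

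Here we address the problem for arbitrary analytic kicks and any number of rotors. Write $\T=\R/\Z$, $e(x)=e^{2\pi i x}$, and $e_n(x)=e(n\cdot x)$ for $n\in\Z^d$. Given a real polynomial $E$ of degree at most two, a real-analytic \emph{kick} $V\colon\T^d\to\R$, and a \emph{strength} $\mu\in\R$, the Floquet operator on $L^2(\T^d)$ is
\begin{equation}\label{eq:U}
U=e^{-i\mu V}F,\qquad Fe_n=f(n)e_n,\qquad f(n)=e(E(n)).
\end{equation}
For $d$ rotors with periods $\tau_j$ and quasi-momenta $\beta_j$, one has
\begin{equation}\label{eq:rotors}
E(n)=-\frac1{4\pi}\sum_{j=1}^d\tau_j(n_j+\beta_j)^2.
\end{equation}
The rotors are \emph{identical} if all $\tau_j$ equal the same $\tau$. We call $E$ \emph{resonant} if $E-E(0)$ has rational coefficients. In this case the \emph{resonance order} of $k\in\Z^d$ is
\[
q(k):=\text{the denominator of }E(k)+E(-k)-2E(0).
\]
For \eqref{eq:rotors}, this is the denominator of $\sum_j\tau_jk_j^2/2\pi$.

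A \emph{harmonic} of $V$ is a nonzero $k\in\Z^d$ with $\widehat V(k)\ne0$. We call $V$ \emph{meromorphic} if it is the restriction of a quotient of entire functions on $\C^d$. Trigonometric polynomials are meromorphic, as are their quotients with nowhere vanishing denominator. Finally, a state $\psi\in H^1(\T^d)$ is \emph{ballistic} if $t^{-2}\|\nabla U^t\psi\|^2$ has a positive limit as $t\to\infty$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $E$ be resonant, and suppose that $V$ has a harmonic $k$ with $q(k)\notin\{1,3\}$. If $V$ is meromorphic, then for every $\mu\ne0$ the spectrum of $U$ is purely absolutely continuous and every nonzero state in $H^1(\T^d)$ is ballistic. If $V$ is only real-analytic, the same holds for all but finitely many $\mu$.
\end{theorem}

\begin{remark}
Let $u_1,\dots,u_d$ be the standard basis of $\Z^d$. For \eqref{eq:rotors}, the hypothesis holds as soon as there is one index $j$ such that $u_j$ is a harmonic and $\tau_j\notin\frac{2\pi}{3}\Z$. Nothing is assumed about the interactions or their size. For identical rotors and any nonconstant kick, the hypothesis fails only on a discrete set of periods $\tau$.
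\end{remark}

The theorem comes from a rigidity property which holds for any periodic $f$, quadratic or not. Subtracting a constant from $V$ multiplies $U$ by a scalar, so we take $V$ to have mean zero from now on, except in Theorem \ref{thm:analytic}.

\begin{theorem}\label{thm:rigid}
Let $f\colon\Z^d\to\C$ be periodic with $|f|=1$, and let $Q$ be the least positive integer such that $f$ is $Q\Z^d$-periodic. There is a finite set $\Sigma=\Sigma(f,V)\subset\R$, equal to $\{0\}$ if $V$ is meromorphic, such that the following hold for $\mu\notin\Sigma$.
\begin{enumerate}
\item The set of eigenvalues of $U$ is independent of $\mu$. It depends on $V$ only through the family of cyclic subgroups of $\Z^d/Q\Z^d$ generated by single harmonics.
\item Every eigenvalue of $U$ is an eigenvalue of $e^{-i\nu\cos(2\pi k\cdot x)}F$ for every harmonic $k$ and every $\nu\in\R$.
\end{enumerate}
\end{theorem}

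In two basic situations we can also settle the orders $1$ and $3$. The first includes the standard coupled rotors
\[
V(x)=\sum_jK_j\cos2\pi x_j+\sum_{\{i,j\}}J_{ij}\cos2\pi(x_i-x_j),
\]
where the second sum runs over the edges of any graph with at least one edge, and all coefficients are nonzero.

\begin{theorem}\label{thm:coupled}
Consider $d\ge2$ identical rotors at resonance. Suppose that $u_1$, $u_2$, and $u_1-u_2$ are harmonics of $V$, and let $\mu\notin\Sigma$. If $\tau\in2\pi\Z$ and $f(k)\ne f(0)$ for every harmonic $k$, then a power of $U$ is scalar. In every other case the spectrum of $U$ is purely absolutely continuous.
\end{theorem}

The second is that of one rotor with a general kick. Here we put $q=q(1)$. The ratio $c=f(n+q)/f(n)$ is a root of unity independent of $n$, and we let $m$ be its order. The least period of $f$ is $mq$, and the primitive resonances of \cite{Gu} are those with $m=1$.

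\begin{theorem}\label{thm:one}
Let $d=1$, let $E$ be resonant, suppose that the harmonics of $V$ have greatest common divisor $1$, and let $\mu\notin\Sigma$. Then $U$ has an eigenvalue in exactly the following two cases.
\begin{enumerate}
\item[(A)] $q=1$, and no harmonic is divisible by $m$. In this case $U^m$ is scalar.
\item[(B)] $q=3$, $m$ is even, no harmonic is divisible by $3m$, and every harmonic prime to $3$ is congruent to $m/2$ modulo $m$. In this case the eigenvalues form a coset of the group of $m$th roots of unity, and $U$ also has absolutely continuous spectrum.
\end{enumerate}
In every other case the spectrum is purely absolutely continuous.
\end{theorem}

\begin{remark}
If the greatest common divisor is $g>1$, then $U$ splits into $g$ operators with phases $n\mapsto f(r+gn)$ and kick $V(x/g)$, and the theorem applies to each. The case $q=1$ is known \cite{DD}. When $d\ge2$ and all harmonics have order $1$ or $3$, Proposition \ref{prop:test} decides the existence of flat bands by a finite computation. We do not give a closed list in that generality.
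\end{remark}

The exceptional strengths in Theorem \ref{thm:main} cannot be removed, however wide the strip of analyticity.

\begin{theorem}\label{thm:analytic}
Consider one rotor with $\beta=0$ and $\tau\notin4\pi\Z$. For every $h>0$ there is a kick $V$, holomorphic and arbitrarily small on the strip $|\operatorname{Im}x|<h$, such that $1$ is a harmonic of $V$ and $e^{-iV}F$ has an eigenvalue.
\end{theorem}

Casati and Guarneri used their theorem to find nonresonant periods with continuous spectrum for a generic kick. We obtain this for every nonconstant meromorphic kick and any number of rotors.

\begin{cor}\label{cor:generic}
Consider identical rotors with $\beta\in\Q^d$. If $V$ is meromorphic and nonconstant and $\mu\ne0$, then $U$ has no eigenvalues for a dense $G_\delta$ set of periods $\tau$.
\end{cor}

Section \ref{sec:floquet} recalls the band theory of $U$. In Section \ref{sec:det} we expand the Bloch determinant as a sum of exponentials and prove Theorem \ref{thm:rigid}, using a theorem of Borel and Galois conjugation of sums of roots of unity. This lets us replace a strong and complicated kick by a weak cosine, which we study by perturbation theory in Section \ref{sec:single}. Section \ref{sec:proofs} completes the remaining proofs. The idea of excluding flat bands by continuing the Bloch parameter into the complex domain goes back to Thomas \cite{Th}; for the cosine kick, compare \cite{Gu}.

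\section{The Floquet Operator at Resonance}\label{sec:floquet}

The material in this section is standard; see \cite{IS,CG,DD} for rotors and \cite{AK} for ballistic motion in periodic media. We include proofs in the form we need.

\subsection{The Bloch Decomposition}
Let $Q$ be any positive integer such that $f$ is $Q\Z^d$-periodic. Such a $Q$ exists when $E$ is resonant. Put $\Gamma=(Q^{-1}\Z/\Z)^d\subset\T^d$ and $N=|\Gamma|$. We can write $f(n)=\sum_{\gamma\in\Gamma}g(\gamma)e(n\cdot\gamma)$, and then
\[
(F\psi)(x)=\sum_{\gamma\in\Gamma}g(\gamma)\psi(x+\gamma).
\]
The map $\psi\mapsto\Psi$, where $\Psi(x)=(\psi(x+\gamma))_{\gamma\in\Gamma}$, identifies $L^2(\T^d)$ with $L^2([0,1/Q)^d,\C^\Gamma)$. It turns $U$ into multiplication by the unitary matrix
\begin{equation}\label{eq:M}
M(x)=\operatorname{diag}\big(e^{-i\mu V(x+\gamma)}\big)_{\gamma\in\Gamma}\,\sF,\qquad \sF_{\gamma\gamma'}=g(\gamma'-\gamma),
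\end{equation}
which is real-analytic in $x\in\R^d$. The vectors $v_n=N^{-1/2}(e(n\cdot\gamma))_{\gamma\in\Gamma}$, for $n\in\Z^d/Q\Z^d$, form an orthonormal basis of $\C^\Gamma$, and $\sF v_n=f(n)v_n$.

\subsection{Bands and Transport}

\begin{prop}\label{prop:bands}
A number $\lambda$ is an eigenvalue of $U$ if and only if $\det(\lambda-M(x))=0$ for all $x\in\R^d$. The operator $U$ has no singular continuous spectrum. A state $\psi\in H^1(\T^d)$ is ballistic unless it lies in the closed span of the eigenvectors.
\end{prop}

\begin{proof}
The number of distinct eigenvalues of $M(x)$ is the rank of the matrix $(\operatorname{tr}M(x)^{i+j})_{0\le i,j<N}$. It is therefore maximal on an open set of full measure. On a small ball in this set, Riesz projections give
\[
M(x)=\sum_je^{i\omega_j(x)}P_j(x),
\]
with real-analytic phases $\omega_j$ and mutually orthogonal real-analytic projections $P_j$.

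Each $\omega_j$ is either constant on the ball or has nonzero gradient almost everywhere. A constant branch contributes an eigenspace of $U$. Under a nonconstant branch the preimage of a null set is null, so it contributes absolutely continuous spectrum. Countably many balls cover almost all of $[0,1/Q)^d$, so there is no singular continuous spectrum. Moreover, $\lambda$ is an eigenvalue exactly when $\det(\lambda-M(x))$ vanishes on a set of positive measure. By analyticity it then vanishes everywhere.

For the last claim, $t^{-1}\nabla(M^t)$ is bounded uniformly in $x$ and $t\ge1$. At almost every $x$ it equals $\sum_ji(\nabla\omega_j)e^{it\omega_j}P_j+O(1/t)$. Dominated convergence gives
\[
\lim_{t\to\infty}t^{-2}\|\nabla U^t\psi\|^2=\int_{[0,1/Q)^d}\sum_j|\nabla\omega_j(x)|^2\,|P_j(x)\Psi(x)|^2\,dx .
\]
This vanishes only if $\Psi$ has no component along the nonconstant branches.
\end{proof}

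\section{Determinant Analysis}\label{sec:det}

Throughout this section $Q$ is the least period, as in Theorem \ref{thm:rigid}. For $S\subset\Gamma$, let $\sF_S$ be the principal submatrix of $\sF$ indexed by $S$, with $\det\sF_\emptyset=1$. For a function $w\colon\Gamma\to\C$, let $e^w$ denote the diagonal matrix with entries $e^{w(\gamma)}$. Expansion in principal minors gives
\begin{equation}\label{eq:expand}
\det(\lambda-e^w\sF)=\sum_{S\subset\Gamma}(-1)^{|S|}\lambda^{N-|S|}\det(\sF_S)\exp\Big(\sum_{\gamma\in S}w(\gamma)\Big).
\end{equation}
For the matrix $M(x)$, the exponents are $-i\mu V_S(x)$, where
\[
V_S(x):=\sum_{\gamma\in S}V(x+\gamma)=\sum_k\widehat V(k)\sigma_S(k)e(k\cdot x),\qquad \sigma_S(k):=\sum_{\gamma\in S}e(k\cdot\gamma).
\]
Our first task is to show that distinct exponentials cannot cancel.

\subsection{Independence of Exponentials}
We use the following theorem of Borel \cite{Bo}: \emph{if $g_1,\dots,g_n$ are entire functions on $\C$ and $g_i-g_j$ is nonconstant for $i\ne j$, then $e^{g_1},\dots,e^{g_n}$ are linearly independent over $\C$.}

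\begin{lemma}\label{lem:indep}
Let $W_1,\dots,W_r$ be real-analytic functions on $\R^d$ whose pairwise differences are nonconstant. Then $e^{zW_1},\dots,e^{zW_r}$ are linearly independent for all but finitely many $z\in\C$. If the $W_i$ are meromorphic, they are linearly independent for all $z\ne0$.
\end{lemma}

\begin{proof}
Choose a point of $\R^d$ at which the gradients of the $W_i$ are pairwise distinct. In the meromorphic case, also require that none of the denominators vanish there. Restricting to a suitable line through this point, we may assume that the $W_i$ are functions of one variable $y$ and that the numbers $W_i'(0)$ are distinct. In the meromorphic case the restrictions are meromorphic on $\C$.

Put $X_i=e^{zW_i}$. The $\ell$th derivative of $X_i$ is $p_{\ell i}X_i$, where $p_{\ell i}$ is a polynomial in $z$ and the derivatives of $W_i$. Its term of highest degree in $z$ is $(zW_i')^\ell$. The Wronskian of $X_1,\dots,X_r$ at $y=0$ is thus a nonzero exponential times a polynomial in $z$, whose leading coefficient is
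\[
\prod_{i<j}\big(W_j'(0)-W_i'(0)\big)\ne0 .
\]
This proves the first claim.

Now let the $W_i$ be meromorphic and let $z\ne0$. Suppose that $\sum_{i=1}^nc_iX_i=0$ is a relation of minimal length, after renumbering. Then $n\ge2$, all $c_i$ are nonzero, and $X_1,\dots,X_{n-1}$ have a Wronskian that is not identically zero. Differentiating the relation gives
\[
\sum_{i<n}p_{\ell i}\,\frac{c_iX_i}{X_n}=-c_np_{\ell n}\qquad(0\le\ell\le n-2).
\]
The coefficients are meromorphic on $\C$, and the determinant of the system is not identically zero. By Cramer's rule, each $X_i/X_n=e^{z(W_i-W_n)}$ is meromorphic on $\C$. A pole of $W_i-W_n$ would give this function an essential singularity, so $W_i-W_n$ is entire. Dividing the relation by $X_n$ now contradicts Borel's theorem.
\end{proof}

Let $\mathcal V$ be the finite set of functions $V_S-V_{S'}$ with $S,S'\subset\Gamma$. It contains $0$ and every $V_S$. All its members have mean zero, so distinct members have nonconstant difference. Define
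\[
\Sigma:=\{0\}\cup\{\mu\in\R:\text{ the functions }e^{-i\mu W},\ W\in\mathcal V,\text{ are linearly dependent}\}.
\]
By Lemma \ref{lem:indep}, this set is finite, and it equals $\{0\}$ if $V$ is meromorphic.

\subsection{Proof of Theorem \ref{thm:rigid}}
Call $S,S'\subset\Gamma$ \emph{equivalent} if $\sigma_S(k)=\sigma_{S'}(k)$ for every harmonic $k$, that is, if $V_S=V_{S'}$. For an equivalence class $\mathcal C$, set
\[
p_{\mathcal C}(\lambda):=\sum_{S\in\mathcal C}(-1)^{|S|}\lambda^{N-|S|}\det\sF_S .
\]
Let $\mathcal W$ be the complex span of the functions $\gamma\mapsto e(l\cdot\gamma)$ on $\Gamma$, where $l$ runs over the elements of $\Z^d/Q\Z^d$ that generate the same subgroup as some harmonic.

\begin{prop}\label{prop:test}
For $\mu\notin\Sigma$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\lambda$ is an eigenvalue of $U$.
\item[(b)] $p_{\mathcal C}(\lambda)=0$ for every class $\mathcal C$.
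\item[(c)] $\det(\lambda-e^w\sF)=0$ for every $w\in\mathcal W$.
\end{enumerate}
\end{prop}

\begin{proof}
Assume (a), and write $V_{\mathcal C}$ for the common value of $V_S$ on $\mathcal C$. Proposition \ref{prop:bands} and \eqref{eq:expand} give
\[
\sum_{\mathcal C}p_{\mathcal C}(\lambda)e^{-i\mu V_{\mathcal C}(x)}=0\qquad\text{for all }x.
\]
The $V_{\mathcal C}$ are distinct members of $\mathcal V$. Since $\mu\notin\Sigma$, we obtain (b).

Assume (b). If $l$ generates the same subgroup as a harmonic $k$, then $l\equiv jk$ for some integer $j$ prime to $Q$. The automorphism $e(1/Q)\mapsto e(j/Q)$ of the cyclotomic field sends $\sigma_S(k)$ to $\sigma_S(l)$ for every $S$. Hence $\sigma_S(l)$ depends only on the class of $S$. The same is then true of $\sum_{\gamma\in S}w(\gamma)$ for every $w\in\mathcal W$. Grouping \eqref{eq:expand} by classes proves (c).

Finally, for every $x$ the function $\gamma\mapsto-i\mu V(x+\gamma)$ belongs to $\mathcal W$, by its Fourier expansion. So (c) implies (a) by Proposition \ref{prop:bands}.
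\end{proof}

Condition (c) involves only $f$ and the cyclic subgroups generated by the harmonics, which proves part (1) of the theorem. For part (2), apply (c) to $w(\gamma)=-i\nu\cos(2\pi k\cdot(x+\gamma))$ and use Proposition \ref{prop:bands}. \hfill$\Box$

\subsection{Example Calculations}
Let $d=1$ and $Q=2$, and suppose that $V\ne0$ has only odd harmonics. The classes are $\{\emptyset,\Gamma\}$ and two singletons, and
\[
\det(\lambda-M(x))=\big(\lambda^2+f(0)f(1)\big)-\lambda\big(f(0)+f(1)\big)\cos\mu V(x).
\]
Thus $U$ has an eigenvalue exactly when $f(1)=-f(0)$. This is the classical anti-resonance. Table 1 records further cases of Theorem \ref{thm:one}. In it, $C_k$ stands for $\cos2\pi kx$, and $\mu\ne0$ is arbitrary.

\begin{center}
\begin{tabular}{|c|c||c|c|c|}
\hline
$(\tau,\beta)$ & $(q,m)$ & $V=C_1$ & $V=C_1+C_2$ & $V=C_2+C_3$\\
\hline
$(2\pi,0)$ & $(1,2)$ & pure point & a.c. & a.c.\\
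$(2\pi,1/4)$ & $(1,4)$ & pure point & pure point & pure point\\
$(\pi,0)$ & $(2,1)$ & a.c. & a.c. & a.c.\\
$(2\pi/3,0)$ & $(3,2)$ & mixed & a.c. & a.c.\\
$(2\pi/3,1/4)$ & $(3,4)$ & a.c. & a.c. & mixed\\
\hline
\end{tabular}

\smallskip
\textsc{Table 1}: Spectral types for one rotor.
\end{center}

Flat bands of order $3$ can also survive a strong interaction. Take $d=2$, $\tau_1=2\pi/3$, $\tau_2=10\pi/3$, and $\beta=0$. Then
\[
f(n)=(-1)^{n_1+n_2}\,e\big((n_1^2-n_2^2)/3\big).
\]
Let $G$ be the Fourier multiplier given by the second factor. If $V(x_1+\frac12,x_2+\frac12)=-V(x)$, then $U^2=(DGD^{-1})G$ with $D=e^{-i\mu V}$. In the Bloch decomposition with period $3$, each of $G$ and $DGD^{-1}$ fixes a $5$-dimensional subspace of $\C^9$. These subspaces intersect nontrivially, so $U$ has an eigenvalue for every such kick.

\section{Kicks with a Single Harmonic}\label{sec:single}

By Theorem \ref{thm:rigid}, it remains to understand eigenvalues that persist under a cosine kick of every strength. Two orders of perturbation theory suffice.

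\begin{prop}\label{prop:single}
Let $E$ be resonant and let $k\in\Z^d$ be nonzero. Suppose that $\lambda$ is an eigenvalue of $e^{-i\nu\cos(2\pi k\cdot x)}F$ for every $\nu\in\R$. Then there is $n\in\Z^d$ with $f(n)=\lambda$ such that one of the following holds:
\begin{enumerate}
\item[(i)] $q(k)=1$ and $f(n+k)\ne f(n)$;
\item[(ii)] $q(k)=3$ and $f(n+3k)=-f(n)$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: reduction to a cycle.} Choose a period $Q$ of $f$ so large that $k$ has order $L\ge7$ in $\Z^d/Q\Z^d$. Let $Tv_n=v_{n+k}$ and $\xi=e(k\cdot x)$. In the fiber at $x$, multiplication by $2\cos(2\pi k\cdot x)$ becomes
\[
J=\xi T+\xi^{-1}T^{-1}.
\]
With $\nu=4s$, Proposition \ref{prop:bands} gives $\det(e^{2isJ}-\lambda^{-1}\sF)=0$ for all real $s$ and all $|\xi|=1$. This determinant is a product over the cosets of $\langle k\rangle$. Each factor is real-analytic in $(s,\xi)$, so one factor vanishes identically.

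We restrict to that coset $n_0+\langle k\rangle$ and index it by $j\in\Z/L\Z$. Write
\[
f(n_0+jk)=\lambda e^{-2i\varphi_j},\qquad\varphi_j\in\R/\pi\Z,\qquad\Phi=\operatorname{diag}(e^{-2i\varphi_j}).
\]
Then
\begin{equation}\label{eq:cycle}
\det(e^{2isJ}-\Phi)=0\qquad\text{for all }s\text{ and }\xi .
\end{equation}
Since $E$ is quadratic,
\begin{equation}\label{eq:second}
\varphi_{j+1}-2\varphi_j+\varphi_{j-1}=\delta,
\end{equation}
where $\delta\in\R/\pi\Z$ is independent of $j$ and has order $q(k)$. Taking $s=0$ in \eqref{eq:cycle} shows that $Z:=\{j:\varphi_j=0\}$ is nonempty.

Suppose that $q(k)=1$. Then $\varphi_{j+1}-\varphi_j$ is constant. If it is nonzero, (i) holds. If it is zero, then $\Phi=1$. But the eigenvalues of $J$ are $2\cos2\pi(k\cdot x+\ell/L)$, and these are all nonzero for suitable $x$. This contradicts \eqref{eq:cycle} for small $s\ne0$. We may therefore assume that $\delta\ne0$.

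\emph{Step 2: the effective matrix.} By \eqref{eq:second}, the set $Z$ contains no three consecutive points. So $Z=Z_1\sqcup Z_2$, where $Z_1$ consists of the points with no neighbor in $Z$, and $Z_2$ is a union of adjacent pairs. Let $P$ be the coordinate projection onto $Z$, and let $P'=1-P$.

We have
\[
e^{2isJ}-\Phi=(1-\Phi)+2isJ-2s^2J^2+O(s^3).
\]
The matrix $1-\Phi$ vanishes on the range of $P$. On the range of $P'$ it is invertible, with inverse $\frac12-\frac i2\cot\varphi$. Put
\[
J_0=PJP,\qquad B=PJP'(\cot\varphi)P'JP .
\]
For small $s$, the Schur complement of $e^{2isJ}-\Phi$ on the range of $P$ is
\begin{multline*}
2isJ_0-2s^2PJ^2P+4s^2PJP'\big(\tfrac12-\tfrac i2\cot\varphi\big)P'JP+O(s^3)\\
=2is\big(J_0+isJ_0^2-sB+O(s^2)\big).
\end{multline*}
Here we used $PJ^2P=J_0^2+PJP'JP$. By \eqref{eq:cycle}, the matrix in the last parentheses is singular for small $s\ne0$.

The rows and columns of $J_0$ indexed by $Z_1$ vanish, and $J_0$ is invertible on $Z_2$. Divide the rows indexed by $Z_1$ by $-s$ and let $s\to0$. The limit is block triangular, with diagonal blocks $B_1:=B|_{Z_1}$ and $J_0|_{Z_2}$. It follows that $Z_1\ne\emptyset$ and
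\begin{equation}\label{eq:B1}
\det B_1=0\qquad\text{for all }\xi .
\end{equation}
For $j\in Z_1$ we have
\[
B_{jj}=\cot\varphi_{j-1}+\cot\varphi_{j+1}.
\]
This is nonzero because $\varphi_{j-1}+\varphi_{j+1}=\delta\ne0$. The only other entries of $B_1$ that can be nonzero are
\[
B_{j+2,j}=\xi^2\cot\varphi_{j+1},\qquad B_{j,j+2}=\xi^{-2}\cot\varphi_{j+1}\qquad(j,\,j+2\in Z_1).
\]

\emph{Step 3: the singular block.} The matrix $B_1$ is block diagonal, with one block for each maximal chain of points of $Z_1$ linked by steps of length two. By \eqref{eq:B1}, some block is singular for all $\xi$, and it must contain at least two points. Shift the index so that it contains $-1$ and $1$, and put $\theta=-\varphi_0$. Then \eqref{eq:second} gives
\[
\delta=2\theta,\qquad\varphi_j=(j^2-1)\theta .
\]
In $\R/\pi\Z$ we have $2\theta\ne0$, and also $3\theta\ne0$ because $2\notin Z$.

Suppose first that $8\theta=0$. Then $\varphi_j=0$ for all odd $j$. For even $j$, the element $2\varphi_j$ is an odd multiple of $2\theta$, which has order $2$ or $4$. Hence $\cot\varphi_j$ is finite and nonzero for even $j$. Thus $L$ is even, $Z_1$ is the set of all odd sites, and $B_1$ is a cyclic tridiagonal matrix of size $L/2$. The coefficient of $\xi^L$ in its determinant is $\pm\prod_{j\text{ even}}\cot\varphi_j\ne0$. This contradicts \eqref{eq:B1}.

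Therefore $8\theta\ne0$, so $\pm3\notin Z$ and the block has size two. Its diagonal entries equal $\cot3\theta-\cot\theta$, and its off-diagonal entries are $-\xi^{\pm2}\cot\theta$. With $y=\cot\theta\ne0$, its eigenvalues are
\[
\cot3\theta=\frac{y(y^2-3)}{3y^2-1},\qquad\cot3\theta-2\cot\theta=-\frac{y(5y^2+1)}{3y^2-1}.
\]
The second is nonzero, so $y^2=3$ and $\theta=\pm\pi/6$. Then $\delta=\pm\pi/3$, which means that $q(k)=3$. Moreover $\varphi_{j+3}-\varphi_j=(6j+9)\theta=\pi/2$ for every $j$. This is (ii).
\end{proof}

\section{Proofs of Main Theorems}\label{sec:proofs}

Theorem \ref{thm:rigid}(2) and Proposition \ref{prop:single} combine to give the following statement:
\begin{equation}\label{eq:star}
\begin{gathered}
\text{if $\mu\notin\Sigma$ and $U$ has an eigenvalue, then for every harmonic $k$}\\
\text{there is an $n$ for which (i) or (ii) holds.}
\end{gathered}
\end{equation}

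\subsection{Proof of Theorem \ref{thm:main}}
A harmonic with $q(k)\notin\{1,3\}$ satisfies neither (i) nor (ii). Hence $U$ has no eigenvalues for $\mu\notin\Sigma$, and Proposition \ref{prop:bands} gives both conclusions. \hfill$\Box$

\subsection{Proof of Theorem \ref{thm:coupled}}
Suppose first that $\tau\in2\pi\Z$. Then $f(n)=f(0)e(n\cdot\alpha)$ for some $\alpha\in\T^d$ of finite order $m$. So $F$ is a scalar times translation by $\alpha$, and
\begin{equation}\label{eq:linear}
U^m=f(0)^m\exp\Big(-i\mu\sum_{\ell=0}^{m-1}V(x+\ell\alpha)\Big).
\end{equation}
The harmonics of the sum are the harmonics $k$ of $V$ with $f(k)=f(0)$. If there are none, $U^m$ is scalar. Otherwise $U^m$ is multiplication by a nonconstant analytic function, and $U$ has no eigenvalues.

Now let $\tau\notin2\pi\Z$, and suppose that $U$ has an eigenvalue. Applying \eqref{eq:star} to $u_1$ shows that $\tau/2\pi$ has denominator $3$. Then $u_1$, $u_2$, and $u_1-u_2$ all have resonance order $3$. Since $3\tau/2\pi\in\Z$, the ratio $\chi(k)=f(n+3k)/f(n)$ is independent of $n$ and is a character of $\Z^d$. By \eqref{eq:star},
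\[
\chi(u_1)=\chi(u_2)=\chi(u_1-u_2)=-1,
\]
which is impossible. Proposition \ref{prop:bands} completes the proof. \hfill$\Box$

\subsection{Proof of Theorem \ref{thm:one}}
Suppose that $U$ has an eigenvalue. Since $q(k)=q/\gcd(q,k^2)$, statement \eqref{eq:star} gives $q\mid3k^2$ for every harmonic $k$. The harmonics have greatest common divisor $1$, so $q\in\{1,3\}$.

If $q=1$, then (i) says that $c^k\ne1$ for every harmonic, which is (A). Let $q=3$. A harmonic prime to $3$ must satisfy (ii), so $c^k=-1$. At least one such harmonic exists, so $m$ is even, and all such harmonics are congruent to $m/2$ modulo $m$. A harmonic divisible by $3$ must satisfy (i), so $c^{k/3}\ne1$ and $3m\nmid k$. This is (B).

Conversely, in case (A) formula \eqref{eq:linear} shows that $U^m$ is scalar. Assume (B). Some integer prime to $3$ is congruent to $m/2$ modulo $m$, so $3\nmid m$. We can thus choose $\alpha\in\T$ of order $m$ with $e(3\alpha)=c$. Write $f(n)=e(n\alpha)h(n)$, so that $h$ has period $3$. Accordingly $F=GR$, where $G$ is the multiplier $h$ and $R$ is translation by $\alpha$.

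The ratios $r_n=h(n+1)/h(n)$ satisfy $r_0r_1r_2=1$ and $r_n=\omega r_{n-1}$, where $\omega$ is a primitive cube root of unity. They are therefore the three cube roots of unity. It follows that $h$ takes one value $\rho$ on two residue classes modulo $3$, and the value $\omega\rho$ on the third.

Write $V=V_1+V_2$, where $V_1$ contains the harmonics prime to $3$. Condition (B) gives
\[
V_1(x+\alpha)=-V_1(x),\qquad\sum_{\ell=0}^{m-1}V_2(x+\ell\alpha)=0.
\]
The translates of $V_2$ have period $1/3$, so they commute with $G$. Setting $D=e^{-i\mu V_1}$, we obtain
\[
U^m=(DGD^{-1}G)^{m/2}.
\]
Now use the Bloch decomposition with period $3$. There $G=\rho(1+(\omega-1)\Pi_v)$, where $\Pi_v$ is the orthogonal projection onto one of the basis vectors $v=v_n\in\C^3$. Hence $DGD^{-1}G$ acts in the fiber at $x$ by
\[
X(x)=\rho^2\big(1+(\omega-1)\Pi_{D(x)v}\big)\big(1+(\omega-1)\Pi_v\big).
\]
Any nonzero vector orthogonal to $v$ and $D(x)v$ is an eigenvector with eigenvalue $\rho^2$. So $\rho^m$ is an eigenvalue of $U^m$, and $U$ has an eigenvalue.

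To control the other two eigenvalues of $X(x)$, note that $\det X(x)$ is constant and
\begin{gather*}
\rho^{-2}\operatorname{tr}X(x)=3+2(\omega-1)+(\omega-1)^2|\langle v,D(x)v\rangle|^2,\\
|\langle v,D(x)v\rangle|^2=\frac19\sum_{\gamma,\gamma'\in\{0,1/3,2/3\}}e^{-i\mu(V(x+\gamma)-V(x+\gamma'))}.
\end{gather*}
The differences in the exponents lie in $\mathcal V$, and they are not all zero. As $\mu\notin\Sigma$ and the coefficients are positive, the trace is nonconstant. The other two eigenvalues thus have constant product and nonconstant analytic sum, so they take any given value only on a null set.

Consequently $U$ has a nonzero continuous subspace, which is absolutely continuous by Proposition \ref{prop:bands}, and every eigenvalue of $U$ satisfies $\lambda^m=\rho^m$. Finally, conjugation by $e_3$ multiplies $U$ by $c$, so all $m$ solutions of this equation occur. \hfill$\Box$

\subsection{Proof of Theorem \ref{thm:analytic}}
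For small $\varepsilon>0$, let
\[
\psi(x)=1+2\varepsilon e^{i\tau/4}\cos2\pi x .
\]
Since $f(0)=1$ and $f(\pm1)=e^{-i\tau/2}$, we have $F\psi=\overline\psi$. Define
\[
V(x)=i\log\big(1+2\varepsilon e^{i\tau/4}\cos2\pi x\big)-i\log\big(1+2\varepsilon e^{-i\tau/4}\cos2\pi x\big).
\]
Kicks of this arctangent type appear in \cite{FGP}. The function $V$ is real on $\R$, and $e^{-iV}=\psi/\overline\psi$ there. Hence $e^{-iV}F\psi=\psi$. For small $\varepsilon$ it is holomorphic on the given strip, where
\[
V(x)=-4\varepsilon\sin(\tau/4)\cos2\pi x+O(\varepsilon^2)
\]
uniformly. Since $\sin(\tau/4)\ne0$, the first Fourier coefficient is nonzero. \hfill$\Box$

\subsection{Proof of Corollary \ref{cor:generic}}
We use the standard Baire category argument of \cite{Si}. Fix a harmonic $k$. By Theorem \ref{thm:main}, there are no eigenvalues when $\tau\in2\pi\Q$ and $3|k|^2\tau\notin2\pi\Z$. These periods are dense in $\R$.

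Let $\sigma$ be the spectral measure of $e_n$, and put
\[
a_T(\tau)=\frac1{T^2}\sum_{0\le s,t<T}|\langle e_n,U^{s-t}e_n\rangle|^2=\iint\Big|\frac1T\sum_{0\le t<T}(z\overline{z'})^t\Big|^2d\sigma(z)\,d\sigma(z').
\]
This quantity is at least $\sum_z\sigma(\{z\})^2$ and converges to that sum as $T\to\infty$. So $\sigma$ has no atoms if and only if $\inf_Ta_T(\tau)=0$. Each $a_T$ is continuous, because $U$ depends strongly continuously on $\tau$. The condition therefore defines a $G_\delta$ set, and intersecting over $n\in\Z^d$ finishes the proof. \hfill$\Box$

\end{document}
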